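\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cS}{\mathcal S}
\newcommand{\ex}{{\rm ex}}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}

\title{Forbidden stars in $0$-$1$ matrices of high dimension\\ and Ebert's hat game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional $0$-$1$ matrix of side $n$ has no $d$-star if each of its $1$-entries is the only $1$-entry on some axis parallel line. Let $\zeta(d,n)$ be the least proportion of $0$-entries in such a matrix. This is also the least losing probability in Ebert's hat game with $d$ players and $n$ colors. For fixed $n\ge3$, Lenstra and Seroussi asked to close the gap between their lower bound $(n-1+o(1))/d$ and Alon's upper bound $O(n\log d/d)$, and to find an efficient construction.

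We prove that
\[
n-\frac{n}{(n-1)^2+1}\le\liminf_{d\to\infty}d\,\zeta(d,n)\le\limsup_{d\to\infty}d\,\zeta(d,n)\le n,
\]
with a polynomial time construction. So the logarithm is not needed, the constant is determined up to a factor $1+O(n^{-2})$, and the sphere-covering bound is not asymptotically tight for any $n\ge3$.

For general $k$-stars we show that the asymptotic theorem of F\"uredi, Keszegh and Manuel extends to a formula valid uniformly in $d$ and $k$. For fixed $n$ and $k=d-o(d)$ we decide when the sphere-covering bound is asymptotically tight.
\end{abstract}

\section{Introduction}

\subsection{A short history of stars, hats and coverings}

F\"uredi, Keszegh and Manuel~\cite{FKM} studied the largest number $\ex_d(\cS_k,n)$ of $1$-entries in a $d$-dimensional $0$-$1$ matrix of side $n$ with no $k$-star. They proved that for fixed $1\le k\le d$,
\begin{equation}\label{eq:FKM}
\ex_d(\cS_k,n)=\Big(\frac{d}{d-k+1}+o(1)\Big)n^{d-1}\qquad\text{as }n\to\infty,
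\end{equation}
and they found the exact value for $d=k=3$. They also noted that the case $n=2$, $k=d$ asks for the smallest binary covering code of radius $1$. Sawhney and Stoner~\cite{SS} considered the same function as a packing problem for rooks. Our subject is what happens when the dimension grows.

The case $k=d$ has a longer history under another name. In Ebert's hat game~\cite{Ebert}, each of $d$ players receives a hat of one of $n$ colors, uniformly and independently, and sees only the other hats. Then each player either guesses their own color or passes, all at the same time. The team wins if somebody guesses and nobody guesses wrongly. Lenstra and Seroussi~\cite{LS} characterized the possible sets of losing configurations and called them \emph{strong coverings}. These are exactly the sets of $0$-entries of the matrices with no $d$-star.

Write $\zeta(d,n)$ for the least losing probability. For two colors, Kabatyanskii and Panchenko~\cite{KP} proved
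\begin{equation}\label{eq:KP}
\zeta(d,2)=(1+o(1))/d .
\end{equation}
For more colors, Tantipongpipat~\cite{T} solved the case $d=3$ and gave strategies that are asymptotically optimal for fixed $d$ and large $n$. The general bounds on record are
\begin{equation}\label{eq:gap}
\frac{n-1}{d+n-1}\le\zeta(d,n)\le\frac{(n-1)\ln d+1}{d}+\Big(1-\frac1n\Big)^d .
\end{equation}
The lower one is the sphere-covering bound of~\cite{LS}, and the upper one is a random construction of Alon~\cite{Alon}. Lenstra and Seroussi posed two problems: to close this gap, and to attain Alon's bound efficiently. Their own efficient constructions give $O(d^{-c})$ with $c=c(n)<1$.

One improvement is implicit in recent work, although we have not seen it stated. Let membership in the covering depend only on the set of zero coordinates, as in Alon's construction. Then the Tur\'an systems of Pikhurko~\cite{P}, as improved by Gao, Kuang, Pikhurko and Wang~\cite{GKPW}, give $\zeta(d,n)\le(4+o(1))n/d$ for fixed $n$.

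\subsection{Definitions, stars and covers}

Let $n\ge2$ and $B_d=\{0,\dots,n-1\}^d$, with the uniform probability measure $\mu$. A \emph{line} in direction $i$ consists of $n$ points that differ only in coordinate $i$. More generally, a $u$-dimensional \emph{cross section} is obtained by fixing all but $u$ coordinates. We identify a matrix with its set $P\subset B_d$ of $1$-entries, and call the points of $Z=B_d\setminus P$ its \emph{zeros}.

A $k$-\emph{star} is a $1$-entry together with $k$ further $1$-entries that lie on $k$ different lines through it. Throughout, $\ell=d-k+1$. We say that $Z$ \emph{serves} a point $x$ in direction $i$ if all the other points of the line through $x$ in direction $i$ belong to $Z$. The matrix has no $k$-star exactly when $Z$ serves each point outside $Z$ in at least $\ell$ directions. We call such a $Z$ an $\ell$-\emph{cover}, and put
\[
\zeta_\ell(d,n)=\min\{\mu(Z):Z\text{ is an $\ell$-cover of }B_d\}=1-\ex_d(\cS_k,n)/n^d .
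\]
For $\ell>d$ the minimum is $1$. We omit $n$ when it is clear, and we omit $\ell$ when $\ell=1$. A $1$-cover gives a strategy for the hat game: a player guesses if exactly one color for their own hat puts the configuration outside $Z$.

\subsection{Preliminary results}

\paragraph{The sphere-covering bound} (\cite{LS,FKM}).
Each $1$-entry lies on $\ell$ lines whose other $n-1$ points are zeros, and each zero lies on only $d$ lines. Hence $\ell(n-1)|P|\le d|Z|$, that is,
\begin{equation}\label{eq:sphere}
\zeta_\ell(d,n)\ge\sigma_\ell(d,n):=\frac{\ell(n-1)}{d+\ell(n-1)} .
\end{equation}

\paragraph{Grouping coordinates.}
Take $d'$ disjoint groups of $g$ coordinates, and map a point to its vector of group sums modulo $n$. The preimage of an $\ell'$-cover is a $g\ell'$-cover. Therefore
\begin{equation}\label{eq:group}
\zeta_\ell(d)\le\zeta_{\ell'}(d')\qquad\text{whenever }gd'\le d\text{ and }g\ell'\ge\ell .
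\end{equation}

\paragraph{Patching.}
The following recursion is adapted from~\cite{CEK,KSV,P}. Let $Z,D\subset B_{d_1}$, and suppose that $Z$ serves each point outside $Z\cup D$ in at least $\ell$ directions. If $Z'$ is an $\ell$-cover of $B_{d_2}$, then
\begin{equation}\label{eq:patchset}
(Z\times B_{d_2})\cup(D\times Z')
\end{equation}
is an $\ell$-cover of $B_{d_1+d_2}$. Indeed, a point $(x,x')$ outside this set is served in the first $d_1$ directions if $x\notin D$, and in the last $d_2$ directions if $x\in D$. Thus
\begin{equation}\label{eq:patch}
\zeta_\ell(d_1+d_2)\le\mu(Z)+\mu(D)\,\zeta_\ell(d_2).
\end{equation}
The right side is linear in $\mu(Z)$ and $\mu(D)$. So for random $Z$ and $D$ we may replace these by their expectations.

\section{Main results}

In view of \eqref{eq:KP} and \eqref{eq:gap}, one might expect $d\,\zeta(d,n)$ to tend to $n-1$. Our main theorem shows that this fails for every $n\ge3$, and that the truth is very close to $n$.

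\begin{theorem}\label{thm:main}
For every fixed $n\ge2$,
\[
n-\frac{n}{(n-1)^2+1}\le\liminf_{d\to\infty}d\,\zeta(d,n)\le\limsup_{d\to\infty}d\,\zeta(d,n)\le n .
\]
Moreover, for fixed $n$ and $\eta>0$ and all large $d$, a $1$-cover of measure at most $(n+\eta)/d$ can be described, and membership in it decided, in time polynomial in $d$.
\end{theorem}

For $n=3,4,5$ the lower bound is $2.4$, $3.6$ and $4.70\ldots$, where the sphere-covering bound gives $2$, $3$ and $4$. For $n\ge3$ the two sides differ by less than $1/(n-2)$. We do not determine the constant exactly; see Conjecture~\ref{conj}.

The upper bound above applies only when $d$ is very large compared with $n$. The next result holds for all values of the parameters.

\begin{theorem}\label{thm:uniform}
Let $d\ge1$, $n\ge2$ and $\sigma=(n-1)/(d+n-1)$. Then
\[
\Big(1-\frac1n\Big)(1-\sigma)\le1-\zeta(d,n)\le1-\sigma
\qquad\text{and}\qquad
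\sigma\le\zeta(d,n)\le\frac{\sigma}{(1-n^{-1/2})^2}.
\]
\end{theorem}

Thus for large $n$ both the winning and the losing probability are known asymptotically, whatever the number of players.

\subsection{Smaller stars}

For general $k$ we compare the truth with \eqref{eq:sphere}.

\begin{theorem}\label{thm:general}
Write $\zeta_\ell=\zeta_\ell(d,n)$ and $\sigma_\ell=\sigma_\ell(d,n)$.
\begin{enumerate}
\item[\rm(a)] As $n\to\infty$, uniformly for $1\le\ell\le d$, we have $\zeta_\ell=(1+o(1))\sigma_\ell$ and
\[
\ex_d(\cS_{d-\ell+1},n)=(1+o(1))\frac{d}{d+\ell(n-1)}\,n^d .
\]
\item[\rm(b)] Let $n$ be fixed and $d/\ell\to\infty$. If $n=2$ or $\ell\to\infty$, then $\zeta_\ell=(1+o(1))\sigma_\ell$.
\item[\rm(c)] If $n\ge3$ and $\ell$ are fixed, then $\liminf_{d\to\infty}\zeta_\ell/\sigma_\ell>1$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:labels} develops the tool behind the upper bound in Theorem~\ref{thm:main}. Section~\ref{sec:constr} contains the constructions for $k=d$, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:general} the proof of Theorem~\ref{thm:general}.

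\section{Labelings of subsets}\label{sec:labels}

\subsection{Definitions and products}

Fix $0<p<1$. A \emph{labeling} of a finite set $V$ is a map $\varphi$ from the subsets of $V$ to a finite set of labels. Some labels may be unused. The sets of lower and upper labels of $F\subset V$ are
\[
S_\varphi(F)=\{\varphi(F-v):v\in F\},\qquad U_\varphi(F)=\{\varphi(F+v):v\in V\setminus F\}.
\]
The \emph{width} of $\varphi$ is $\max_F|U_\varphi(F)|$. Its \emph{defect} is
\[
\frac{1}{p|V|}\,\EE\big(|\mathbf F|-|S_\varphi(\mathbf F)|\big),
\]
where $\mathbf F$ contains each element of $V$ independently with probability $p$. So a small defect means that different deletions from a typical set nearly always give different labels.

\begin{theorem}\label{thm:labels}
For every $0<\eps\le1$ there are $b\ge1$ and a labeling of a $b$-element set with at most $(1+\eps)pb$ labels and defect at most $\eps$.
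\end{theorem}

We start with many labels and remove a small fraction of them at a time, in the spirit of R\"odl's nibble~\cite{Rodl}. Bounded width is what allows the sets that lose their label to find a new one. Before each step we restore independence by the following product, which is modeled on product constructions of perfect codes~\cite{Phelps}.

Let $\varphi$ be a labeling of a $b$-set with label set $\ZZ_M$. Let $V$ be the disjoint union of $m$ copies $V_j$ ($j\in\ZZ_m$) of this set, called \emph{blocks}. For $F\subset V$ put
\[
F_j=F\cap V_j,\qquad\br(F)=(|F_j|)_j\in\ZZ^m,\qquad s(F)=\sum_j j|F_j|\in\ZZ_m .
\]
Given permutations $\pi_{\br,j}$ of $\ZZ_M$, one for each $\br\in\ZZ^m$ and $j\in\ZZ_m$, define
\begin{equation}\label{eq:product}
\Phi(F)=\Big(s(F),\ \sum_j\pi_{\br(F),j}(\varphi(F_j))\Big)\in\ZZ_m\times\ZZ_M .
\end{equation}
The first coordinate of $\Phi(F-v)$ determines the block of $v$. Therefore, whatever the permutations are,
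\begin{equation}\label{eq:same}
\Phi(F-v)=\Phi(F-v')\iff v,v'\text{ lie in one block }V_j\text{ and }\varphi(F_j-v)=\varphi(F_j-v').
\end{equation}
So $\Phi$ has $mM$ labels and the same defect as $\varphi$. Its width is at most $m$ times that of $\varphi$.

\subsection{Labelings of bounded width}

Vectors over a finite field provide the starting point. They were used for Tur\'an type constructions by Ellis, Ivan and Leader~\cite{EIL}.

\begin{lemma}\label{lem:hash}
For every $c\ge1$ and finite $V$ there is a random partial function $H$ on the subsets of $V$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $G\subset V$, the sets $G+v$ with $v\notin G$ receive fewer than $2^{c+1}$ different values.
\item[\rm(ii)] Each nonempty $F\subset V$ is \emph{separated} with probability at least $1-2^{1-c}$. This means that the values $H(F-v)$, $v\in F$, are all defined and distinct.
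\end{enumerate}
\end{lemma}

\begin{proof}
For each $r\ge0$ assign independent uniform vectors $\xi_r(v)\in\mathbb F_2^{r+c}$ to the elements of $V$. If $|E|=r$ and the vectors $\xi_r(v)$, $v\in E$, are linearly independent, let $H(E)$ be their span. A subspace of dimension $r-1$ lies in $2^{c+1}-1$ subspaces of dimension $r$, which gives (i). If $|F|=r+1$, its vectors $\xi_r(v)$ are dependent with probability at most $\sum_{t=0}^r2^{t-r-c}<2^{1-c}$. When they are independent, $F$ is separated.
\end{proof}

Call a pair $(\beta,\delta)$ \emph{attainable} if there is a $T$ such that, for infinitely many $b$, a $b$-set has a labeling with at most $\beta pb$ labels, defect at most $\delta$ and width at most $T$.

\begin{lemma}\label{lem:start}
The pair $(\beta,2/\beta)$ is attainable for every $\beta\ge1$.
\end{lemma}

\begin{proof}
Choose $c$ with $2^{1-c}\le1/\beta$, and let $M=\lfloor\beta pb\rfloor$ with $b$ large. Give the values of $H$ independent uniform labels from $\ZZ_M$. Let $\varphi(E)$ be the label of $H(E)$, or $0$ if $H(E)$ is undefined. The width is at most $2^{c+1}$. For fixed $F$, the expectation of $|F|-|S_\varphi(F)|$ is at most $2^{1-c}|F|+\binom{|F|}2/M$. Hence the expected defect is at most $2^{1-c}+pb/(2M)\le2/\beta$.
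\end{proof}

\subsection{Removing labels}

\begin{lemma}\label{lem:step}
Let $0<\eps\le1$, $0<\theta<1/2$ and $\beta\ge1+\eps$. If $(\beta,\delta)$ is attainable, then so is $\big((1-\theta)\beta,\ \delta+14\theta^2/\eps\big)$.
\end{lemma}

\begin{proof}
Let $T\ge1$ be the bound on the width. Put
\[
\gamma=\eps/4,\qquad m=\lceil\gamma^{-2T}\rceil,\qquad\alpha=\gamma^{mT},
\]
and choose integers $c$ and $L$ with $2^{1-c}\le\theta^2$ and $(1-\alpha/2)^L\le\theta^2$. None of these depends on $b$. All terms $o(1)$ below refer to $b\to\infty$, and they are uniform in the sets and labels involved.

Take a labeling $\varphi$ of a $b$-set that witnesses attainability, with label set $\ZZ_M$, where $M=\lfloor\beta pb\rfloor$. Form the product $\Phi$ of \eqref{eq:product} using independent uniformly random permutations.

Call $F\subset V$ \emph{typical} if $|F_j|\le(1-\gamma)M$ for all $j$. Subsets of typical sets are typical. Since $(1-\gamma)\beta\ge1+\eps/2$, the random set $\mathbf F$ is typical with probability $1-o(1)$. For each subset $X$ of the $b$-set with $|X|\le(1-\gamma)M$, fix sets of labels
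\[
\bar S(X)\supset S_\varphi(X),\quad|\bar S(X)|=\lfloor(1-\gamma)M\rfloor,
\qquad\bar U(X)\supset U_\varphi(X),\quad|\bar U(X)|=T .
\]

\smallskip\noindent\emph{Tests.}
A \emph{test} is a tuple $(\br,j,S,x,\kappa)$. Here $\br\in\ZZ^m$, $j\in\ZZ_m$, $S\subset\ZZ_M$ has size $\lfloor(1-\gamma)M\rfloor$, $x=(x_l)_{l\ne j}$ has entries in $\ZZ_M$, and $\kappa\in\ZZ_M$. The test is \emph{passed} if its \emph{key}
\[
\kappa-\sum_{l\ne j}\pi_{\br,l}(x_l)
\]
does not lie in $\pi_{\br,j}(S)$. A family of tests is \emph{consistent} if members with the same $(\br,j)$ have the same $S$.

\begin{claim}\label{cl:tests}
A consistent family of $N\le2mT$ distinct tests is passed with probability $\gamma^N+o(1)$.
\end{claim}

\begin{proof}
Expose the boundedly many values $\pi_{\br,l}(x_l)$ that occur in the keys. Consider two tests with the same $(\br,j)$. If they have the same $x$, they differ in $\kappa$ and so have different keys. Otherwise $x_l\ne x'_l$ for some $l$. Then $\pi_{\br,l}(x_l)-\pi_{\br,l}(x'_l)$ is uniform on the nonzero residues, so the keys coincide with probability at most $1/(M-1)$. Also, the key of a test with parameters $(\br,j)$ is independent of $\pi_{\br,j}$. So it equals an exposed value of $\pi_{\br,j}$ with probability $O(1/M)$.

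Condition on exposed values for which none of these coincidences occurs. The permutations are still independent, and each $\pi_{\br,j}^{-1}$ sends the keys belonging to $(\br,j)$ to a uniformly random tuple of distinct unexposed arguments. All these tuples avoid their sets $S$ with probability $\gamma^N+o(1)$.
\end{proof}

\noindent\emph{Free labels.}
Let $E$ be typical, and let $\lambda=(\tau,\kappa)$ be a label with $\tau\ne s(E)$. Write $\be_i$ for the $i$th unit vector. For each $i\in\ZZ_m$ and $u\in\bar U(E_i)$, form the test with this $\kappa$ and
\[
j=i+s(E)-\tau,\quad\br=\br(E)+\be_i-\be_j,\quad S=\bar S(E_j),\quad x_i=u,\quad x_l=\varphi(E_l)\ \ (l\ne i,j).
\]
Note that $j\ne i$, and that different $i$ give different $j$. So these are $mT$ distinct tests, and they are consistent. Call $\lambda$ \emph{free} for $E$ if all of them are passed, and let $A(E)$ be the set of free labels. Then
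\begin{equation}\label{eq:free}
A(E)\cap S_\Phi(E+v)=\emptyset\qquad\text{for every }v\notin E .
\end{equation}
Indeed, let $v\in V_i$ and suppose that $\Phi(E+v-w)=\lambda$. The first coordinate forces $w\in E_j$, so $\br(E+v-w)=\br$. The second coordinate then says that the test with $u=\varphi(E_i+v)$ has key $\pi_{\br,j}(\varphi(E_j-w))$. That test fails, so $\lambda$ is not free.

\begin{claim}\label{cl:free}
{\rm(i)} If $E$ is typical, then $|A(E)|\ge\alpha mM/2$ with probability $1-o(1)$.

{\rm(ii)} Let $F$ be typical, and let $v,v'\in F$ satisfy $\Phi(F-v)\ne\Phi(F-v')$. The probability that a given label is free for both $F-v$ and $F-v'$ is at most $\alpha^2\gamma^{-1}+o(1)$ if $v,v'$ lie in different blocks, and at most $\alpha^2\gamma^{-2T}+o(1)$ otherwise.
\end{claim}

By \eqref{eq:same}, the hypothesis in (ii) does not depend on the permutations.

\begin{proof}
(i) Each of the $(m-1)M$ labels with $\tau\ne s(E)$ is free with probability $\alpha+o(1)$. The tests of two such labels together are consistent, since $S=\bar S(E_j)$ in all of them. They are also distinct: labels with different $\tau$ give different pairs $(\br,j)$, and otherwise $\kappa$ differs. So both labels are free with probability $\alpha^2+o(1)$. Now apply Chebyshev's inequality, noting that $m>2$.

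(ii) We may assume that $\tau\ne s(F-v)$ and $\tau\ne s(F-v')$. Let $v\in V_g$ and $v'\in V_{g'}$.

First let $g\ne g'$. Suppose that a test of $F-v$ with index $i$ and a test of $F-v'$ with index $i'$ have the same $(\br,j)$. Then $\be_i-\be_g=\be_{i'}-\be_{g'}$, so $i=g$ and $i'=g'$. Hence $j\notin\{g,g'\}$, and both tests have $S=\bar S(F_j)$. Their vectors $x$ can differ from $(\varphi(F_l))_{l\ne j}$ only in coordinate $g$ and only in coordinate $g'$, respectively. So the two families have at most one test in common. Their union is a consistent family of at least $2mT-1$ tests.

Now let $g=g'$. The map $i\mapsto(\br,j)$ is the same for both sets. Discard the $2T$ tests of $F-v'$ with $i=g$ or $j=g$. Each remaining test of $F-v'$ has the same $S=\bar S(F_j)$ as the tests of $F-v$ with that $j$. It differs from them in $x_g$, by \eqref{eq:same}. So we have a consistent family of $2mT-2T$ tests.

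In both cases Claim~\ref{cl:tests} gives the bound.
\end{proof}

\noindent\emph{The new labeling.}
Make the following choices independently of each other and of the permutations:
\begin{itemize}
\item a function $H$ on the subsets of $V$, as in Lemma~\ref{lem:hash};
\item for each possible value of $H$, a list of $L$ independent uniform labels from $\ZZ_m\times\ZZ_M$;
\item a uniformly random set $\Lambda_0$ of $\lceil\theta mM\rceil+1$ labels, which will be removed.
\end{itemize}
Suppose that $E$ is typical, $|A(E)|\ge\alpha mM/2$, $H(E)$ is defined, and the list of $H(E)$ meets $A(E)$. Then let $\psi(E)$ be the first free label on that list. Otherwise $\psi(E)$ is undefined. With a new label $*$, put
\[
\Phi'(E)=\begin{cases}
\Phi(E)&\text{if }\Phi(E)\notin\Lambda_0,\\
\psi(E)&\text{if }\Phi(E)\in\Lambda_0\text{ and }\psi(E)\text{ is defined and not in }\Lambda_0,\\
*&\text{otherwise.}
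\end{cases}
\]
This labeling of an $mb$-set has at most $(1-\theta)mM\le(1-\theta)\beta p\,mb$ labels. Its width is at most $mT+2^{c+1}L+1$, which does not depend on $b$.

\smallskip\noindent\emph{The defect.}
Fix a nonempty typical $F$. Choose $R\subset F$ with $|R|=|S_\Phi(F)|$ such that the labels $\Phi(F-v)$, $v\in R$, are distinct. By \eqref{eq:same}, one $R$ works for all choices of the permutations. With probability at least $1-\theta^2$ the set $F$ is separated. Condition on an $H$ for which it is.

Let $X$ be the number of $v\in R$ with $\Phi'(F-v)=*$. Let $Y$ be the number of pairs $\{v,v'\}\subset R$ such that $\Phi(F-v),\Phi(F-v')\in\Lambda_0$ and $\psi(F-v)$, $\psi(F-v')$ are defined and equal. By \eqref{eq:free}, no label $\psi(F-v)$ lies in $S_\Phi(F)$. Hence
\[
|S_{\Phi'}(F)|\ge|R|-X-Y .
\]

By Claim~\ref{cl:free}(i) and the choice of $L$, the label $\psi(F-v)$ is undefined with probability at most $\theta^2+o(1)$. If it is defined, it differs from $\Phi(F-v)$, and both lie in $\Lambda_0$ with probability $\theta^2+o(1)$. Thus $\EE X\le(2\theta^2+o(1))|F|$.

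Given the permutations, $\psi(F-v)$ takes each free value with probability at most $2/(\alpha mM)$. The sets $F-v$ and $F-v'$ use independent lists, because $F$ is separated. By Claim~\ref{cl:free}(ii), the probability that $\psi(F-v)=\psi(F-v')$ is therefore at most
\[
\frac{4(\gamma^{-1}+o(1))}{mM}\ \text{ for different blocks},\qquad
\frac{4(\gamma^{-2T}+o(1))}{mM}\ \text{ for the same block}.
\]
Given the permutations and the lists, both old labels lie in $\Lambda_0$ with probability $\theta^2+o(1)$. Each $v$ has at most $mM$ partners $v'$, and at most $M$ of them are in its own block. Since $m\ge\gamma^{-2T}$, we get
\[
\EE Y\le\big(2\theta^2(\gamma^{-1}+1)+o(1)\big)|F| .
\]

Adding the contribution of the event that $F$ is not separated,
\[
\EE\big(|S_\Phi(F)|-|S_{\Phi'}(F)|\big)\le\big((5+8/\eps)\theta^2+o(1)\big)|F| .
\]
Finally, average over $F=\mathbf F$. The sets that are not typical contribute $o(b)$. So the expected defect of $\Phi'$ is at most $\delta+13\theta^2/\eps+o(1)$. For large $b$, some outcome has defect at most $\delta+14\theta^2/\eps$.
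\end{proof}

\subsection{Proof of Theorem~\ref{thm:labels}}

By Lemma~\ref{lem:start}, the pair $(4/\eps,\eps/2)$ is attainable. Apply Lemma~\ref{lem:step} with a fixed $\theta$ until the first coordinate drops below $1+\eps$. This takes at most $\lceil\theta^{-1}\ln(4/\eps)\rceil$ steps, and each adds $14\theta^2/\eps$ to the second coordinate. If $\theta$ is small enough, the total increase is at most $\eps/2$. \qed

\section{Constructions for $k=d$}\label{sec:constr}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $p=1/n$ and $0<\eps<1/16$. Take a labeling $\varphi$ of a $b$-set from Theorem~\ref{thm:labels}, with $M$ labels. Since $M\ge\EE|S_\varphi(\mathbf F)|$, we have
\[
(1-\eps)b/n\le M\le(1+\eps)b/n .
\]

We define $1$-covers $Z_d\subset B_d$ recursively, starting with $Z_d=B_d$ for $d<2b$. For $d\ge2b$ let
\[
m=\lfloor(1-\sqrt\eps)d/b\rfloor,\qquad d_1=mb,\qquad d_2=d-d_1\ge\sqrt\eps\,d .
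\]
Let $\Phi$ be the product \eqref{eq:product} on the $d_1$ coordinates, with all permutations equal to the identity. For $x\in B_{d_1}$ let $F(x)=\{i:x_i=0\}$. If $x$ is uniform, then $F(x)$ is distributed as $\mathbf F$. For a label $\lambda$ put
\[
Z^\lambda=\{x:\Phi(F(x))=\lambda\},\qquad D^\lambda=\{x:\lambda\notin S_\Phi(F(x))\}.
\]
If $x\notin D^\lambda$, then $\Phi(F(x)-i)=\lambda$ for some $i\in F(x)$. Every other point $x'$ on the line through $x$ in direction $i$ has $F(x')=F(x)-i$. So $Z^\lambda$ serves $x$.

For a uniformly random $\lambda$,
\[
\EE\mu(Z^\lambda)=\frac1{mM}\le\frac{n}{(1-\eps)d_1},\qquad
\EE\mu(D^\lambda)\le1-\frac{1-\eps}{1+\eps}\le2\eps .
\]
Choose $\lambda$ to minimize $\mu(Z^\lambda)+\mu(D^\lambda)\mu(Z_{d_2})$, and let $Z_d$ be the cover \eqref{eq:patchset} built from $Z^\lambda$, $D^\lambda$ and $Z_{d_2}$. Then $f(d)=d\,\mu(Z_d)$ satisfies
\[
f(d)\le\frac{nd}{(1-\eps)d_1}+2\sqrt\eps\,f(d_2).
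\]
The first term on the right converges, $2\sqrt\eps<1$, and $d>d_2\to\infty$. So $f$ is bounded, and
\[
\limsup_{d\to\infty}f(d)\le\frac{n}{(1-\eps)(1-\sqrt\eps)(1-2\sqrt\eps)} .
\]
The right side tends to $n$ as $\eps\to0$.

For fixed $n$ and $\eps$, the labeling $\varphi$ is a table of constant size. So membership in $Z^\lambda$ and $D^\lambda$ can be decided in polynomial time. Their measures can be computed in polynomial time by running through the blocks and keeping the joint distribution of the two partial sums in \eqref{eq:product}. For $D^\lambda$ this is done once for each block $j$, treating that block last and counting only the outcomes with $s(F)=\tau+j$, where $\lambda=(\tau,\kappa)$. The same computation gives $\mu(Z^\lambda\cap D^\lambda)$, and hence $\mu(Z_d)$. There are $O(d)$ labels and $O(\log d)$ levels of recursion, so the whole construction takes polynomial time.
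\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The bound $\zeta\ge\sigma$ is \eqref{eq:sphere}. For the construction, let $a^1,a^2,\dots$ be independent uniform points of $B_d$. For $x\in B_d$ let $t=t(x)$ be the first index such that $a^t$ agrees with $x$ in at most one coordinate. Put $x$ into $Z$ if $a^t$ and $x$ agree in no coordinate. This has probability
\[
\frac{(n-1)^d}{(n-1)^d+d(n-1)^{d-1}}=\sigma .
\]

Otherwise they agree in exactly one coordinate $i$. Put $x$ into $D$ if some $a^s$ with $s<t$ agrees with $x$ in exactly two coordinates, one of which is $i$. Given $i$, this has probability
\[
\frac{(d-1)(n-1)^{d-2}}{(d-1)(n-1)^{d-2}+d(n-1)^{d-1}+(n-1)^d}\le\frac1n .
\]
Suppose that $x\notin Z\cup D$, and let $x'\ne x$ lie on the line through $x$ in direction $i$. Then $x'$ agrees with each earlier $a^s$ in at least two coordinates, and with $a^t$ in none. So $x'\in Z$, and $Z$ serves $x$. Now \eqref{eq:patch} gives, for all $d_1\ge1$ and $d_2\ge0$,
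\begin{equation}\label{eq:rec}
\zeta(d_1+d_2)\le\sigma(d_1)+\frac{1-\sigma(d_1)}{n}\,\zeta(d_2).
\end{equation}
The case $d_2=0$ is the lower bound on $1-\zeta(d)$.

Put $\delta=n^{-1/2}$ and $C=(1-\delta)^{-2}$. We prove $\zeta(d)\le C\sigma(d)$ by induction on $d\ge0$. This is trivial if $C\sigma(d)\ge1$. Otherwise $N=d+n-1$ exceeds $(n-1)/(1-\delta)$, so $d_2=\lfloor\delta N\rfloor$ is less than $d$. With $d_1=d-d_2$ we have $d_1+n-1\ge(1-\delta)N$ and $d_2+n-1\ge\delta N$. Hence \eqref{eq:rec} gives
\[
\zeta(d)\le\frac{\sigma(d)}{1-\delta}+\delta^2\,\frac{C\sigma(d)}{\delta}=C\sigma(d).\qedhere
\]
\end{proof}

\section{Crossing lines, the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

We count crossings plane by plane, as Rodemich~\cite{Rodemich} did for rook coverings. The gain comes from the lines that contain no zero at all.

Let $Z$ be a smallest $1$-cover, let $P=B_d\setminus Z$, and write $\zeta=\mu(Z)$. For each $y\in P$, \emph{mark} one line on which $y$ is the only $1$-entry, and call $y$ its \emph{owner}. Two marked lines can meet only in a zero. For $x\in Z$ let $t(x)$ be the number of marked lines through $x$. Then
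\begin{equation}\label{eq:first}
\sum_{x\in Z}t(x)=(n-1)|P|,
\end{equation}
and $\sum_x t(x)(t(x)-1)$ counts the ordered pairs of crossing marked lines. Each such pair spans a \emph{plane}, that is, a $2$-dimensional cross section.

A marked line in a plane is \emph{clean} in that plane if the other line of the plane through its owner contains no zero. At most $d|Z|$ lines contain a zero, and each has fewer than $n$ $1$-entries. So there are at most $nd|Z|$ pairs of a plane and a marked line that is not clean in it. Each takes part in at most $2n$ ordered crossings. Hence at most $2n^2d|Z|$ ordered crossings involve a line that is not clean in the plane of the crossing.

To count the other crossings, let $w(Y,i)$ be the number of points on the line $Y$ that own a line in direction $i$. For each $Y$ we have $\sum_iw(Y,i)\le n$.

Consider a plane with $a\ge1$ clean rows, in direction $i$, and $b\ge1$ clean columns, in direction $j$. The owner of a clean row lies in a column $Y$ without zeros. Every marked row of the plane meets $Y$ in a $1$-entry, so its owner is on $Y$ and it is clean. Thus $a=w(Y,i)$. In the same way, $b=w(Y',j)$ for a row $Y'$ without zeros. Since $Y$ and $Y'$ are not marked, $a,b\le n-1$. The clean lines of this plane have
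\[
2ab\le w(Y,i)^2+w(Y',j)^2
\]
ordered crossings.

A pair $(Y,i)$ determines its plane, so it is used at most once. Nonnegative integers that are at most $n-1$ and have sum at most $n$ have sum of squares at most
\[
Q:=(n-1)^2+1 .
\]
There are $dn^{d-1}$ lines $Y$. Using also $t(x)\le d$, we obtain
\[
\sum_{x\in Z}t(x)^2\le Q\,dn^{d-1}+(2n^2+1)\,d|Z| .
\]
Together with \eqref{eq:first} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:lower}
(n-1)^2(1-\zeta)^2\le d\zeta\Big(\frac Qn+(2n^2+1)\zeta\Big).
\end{equation}
By Theorem~\ref{thm:uniform}, $\zeta\to0$ as $d\to\infty$. Therefore
\[
\liminf_{d\to\infty}d\zeta\ge\frac{n(n-1)^2}{Q}=n-\frac nQ .
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The general case, proof of Theorem~\ref{thm:general}}\label{sec:general}

By \eqref{eq:sphere}, parts (a) and (b) need only constructions.

\begin{proof}[Proof of {\rm(a)}]
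Let $\rho=d/\ell$, so that $\sigma_\ell=(n-1)/(\rho+n-1)$. Fix a large integer $R$. It suffices to prove both estimates up to factors $1+O(1/R)+o(1)$.

If $\rho\ge R$, then $\zeta_\ell(d)\le\zeta(\lfloor\rho\rfloor)$ by \eqref{eq:group}. Rounding $\rho$ down changes $\sigma_\ell$ and $1-\sigma_\ell$ by factors $1+O(1/R)$, so Theorem~\ref{thm:uniform} gives both estimates.

If $\rho<R$, then $\sigma_\ell=1-o(1)$, and it remains to show that $1-\zeta_\ell\ge(1-2/R-o(1))\rho/n$. Put
\[
g=\max\{1,\lfloor\ell/R\rfloor\},\qquad d'=\lfloor d/g\rfloor,\qquad\ell'=\lceil\ell/g\rceil .
\]
Then $d'<2R^2$ and $d'/\ell'\ge(1-2/R)\rho$. If $\ell'\le d'$, apply \eqref{eq:group} and then \eqref{eq:FKM}, which is needed for only finitely many pairs $(d',\ell')$. If $\ell'>d'$, then $(1-2/R)\rho<1$. In that case take as $1$-entries the $n^{d-1}$ points whose coordinate sum is divisible by $n$.
\end{proof}

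\begin{proof}[Proof of {\rm(b)}]
For $n=2$ combine $\zeta_\ell(d)\le\zeta(\lfloor d/\ell\rfloor)$ with \eqref{eq:KP}.

Now let $\ell\to\infty$, and fix $0<\eps<1/2$. Put $d_2=\lceil\eps d\rceil$ and $d_1=d-d_2$. Select each $a\in B_{d_1}$ independently with probability $\pi$, where $\pi(n-1)^{d_1-1}=(1+\eps)\ell/d_1$. Let $Z$ consist of the points that differ from some selected $a$ in every coordinate. Then $\EE\mu(Z)\le(1+\eps)\ell(n-1)/d_1$.

Fix $x\in B_{d_1}$. If some selected $a$ agrees with $x$ in coordinate $i$ and nowhere else, then $Z$ serves $x$ in direction $i$. These $d_1$ events are independent. For large $d/\ell$, each has probability at least
\[
1-e^{-(1+\eps)\ell/d_1}\ge(1+\eps/2)\ell/d_1 .
\]
By Chebyshev's inequality, fewer than $\ell$ of them occur with probability $o(1)$. So the set $D$ of points served in fewer than $\ell$ directions has expected measure $o(1)$. By \eqref{eq:group} and Theorem~\ref{thm:uniform}, $\zeta_\ell(d_2)=O(\ell/d)$. Now \eqref{eq:patch} gives
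\[
\zeta_\ell(d)\le\Big(\frac{1+\eps}{1-\eps}+o(1)\Big)\frac{\ell(n-1)}{d},
\]
and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Suppose that along some sequence $d\to\infty$ there are $\ell$-covers with $|Z|=(1+o(1))\ell(n-1)n^d/d$. Let each $1$-entry mark exactly $\ell$ lines on which it is the only $1$-entry, and call it their owner. The marked lines account for $\ell(n-1)|P|=(1-o(1))d|Z|$ of the $d|Z|$ incidences between zeros and lines. So only $o(n^d)$ unmarked lines contain a zero.

Fix $u$ with $(n-1)^u>\ell$. Call a $(u+1)$-dimensional cross section \emph{bad} if it contains
\begin{itemize}
\item an unmarked line with a zero, or
\item a marked line and a second line that passes through its owner and contains a zero.
\end{itemize}
A line lies in $O(d^u)$ such sections. There are at most $\ell nd|Z|=O(n^d)$ pairs of lines of the second kind, and each pair lies in $O(d^{u-1})$ sections. So there are $o(d^un^d)$ bad sections, and each contains a bounded number of $u$-dimensional sections.

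The number of $u$-dimensional sections is $\Theta(d^un^d)$, and only $o(d^un^d)$ of them contain a zero. Hence some $u$-dimensional section $W$ has no zero and lies in no bad section. The points of $W$ own $\ell n^u$ lines, none of which lies in $W$. For a direction $i$ not parallel to $W$, let $N_i$ be the number of these lines in direction $i$.

Let $W'$ be the section spanned by $W$ and direction $i$. Every line of $W'$ that contains a zero is marked, and those in direction $i$ have their owners in $W$. So $W'$ contains exactly $(n-1)N_i$ zeros.

For a zero $x\in W'$ and a direction $j$ of $W'$, let $a_j(x)$ be the $j$th coordinate of the owner of the line through $x$ in direction $j$. Let $x'$ be another zero on that line. Clearly $a_j(x')=a_j(x)$. For any other direction $j'$ of $W'$, consider the owner of the line through $x$ in direction $j'$. The line in direction $j$ through this owner has no zero, and it meets the line through $x'$ in direction $j'$. Hence $a_{j'}(x')=a_{j'}(x)$ too.

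It follows that the zeros reachable from $x$ along lines of $W'$ are exactly the points of $W'$ that differ from $a(x)$ in all $u+1$ free coordinates. So the zeros of $W'$ fall into classes of size $(n-1)^{u+1}$, and $(n-1)^u$ divides $N_i$. Summing over $i$, we find that $(n-1)^u$ divides $\ell n^u$. As $n-1$ and $n$ are coprime, it divides $\ell$, a contradiction.
\end{proof}

\section{Conclusion}

\subsection{Related problems}

\paragraph{Stable star transversals.}
As explained in~\cite{FKM}, the zeros of a matrix with no $d$-star are the stable star transversals of the Cartesian product of $d$ copies of $K_n$. Theorem~\ref{thm:uniform} gives their minimum size up to an absolute constant factor for all $d$ and $n$, and asymptotically whenever $n\to\infty$.

\paragraph{Several correct guesses.}
Ma, Sun and Yu~\cite{MSY} studied the two-color game in which at least $\ell$ players must guess correctly and nobody may guess wrongly. With $n$ colors, the least losing probability in this game is $\zeta_\ell(d,n)$. For fixed $n\ge3$ and $\ell$, Theorems~\ref{thm:main} and~\ref{thm:general} together with \eqref{eq:group} give
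\[
\ell(n-1)<\liminf_{d\to\infty}d\,\zeta_\ell(d,n)\le\limsup_{d\to\infty}d\,\zeta_\ell(d,n)\le\ell n .
\]

\subsection{Open problems}

The distance between the two sides of Theorem~\ref{thm:main} comes from the term $+1$ in $Q=(n-1)^2+1$. We expect the upper bound to be the truth.

\begin{conjecture}\label{conj}
For every fixed $n\ge3$, \ $\lim_{d\to\infty}d\,\zeta(d,n)=n$.
\end{conjecture}

The proof of Theorem~\ref{thm:labels} gives an extremely slow rate of convergence, while Theorem~\ref{thm:uniform} loses an additive term of order $\sqrt n$ in the constant.

\begin{problem}
Is $\zeta(d,n)\le(n+O(1))/d$ uniformly in $d$ and $n$?
\end{problem}

One range is not covered by Theorem~\ref{thm:general}.

\begin{problem}
For fixed $n\ge3$ and $0<c<1$, determine the asymptotic behavior of $\zeta_{\lfloor cd\rfloor}(d,n)$ as $d\to\infty$.
\end{problem}

\footnotesize
\begin{thebibliography}{99}
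\bibitem{Alon} N.~Alon, Problems and results in extremal combinatorics II, \emph{Discrete Math.} 308 (2008), 4460--4472.
\bibitem{CEK} J.~N.~Cooper, R.~B.~Ellis and A.~B.~Kahng, Asymmetric binary covering codes, \emph{J. Combin. Theory Ser. A} 100 (2002), 232--249.
\bibitem{Ebert} T.~Ebert, \emph{Applications of recursive operators to randomness and complexity}, Ph.D. thesis, University of California at Santa Barbara, 1998.
\bibitem{EIL} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and hypercubes, \emph{Bull. London Math. Soc.} 56 (2024).
\bibitem{FKM} Z.~F\"uredi, B.~Keszegh and P.~Manuel, Forbidden stars in multidimensional $0$-$1$ matrices and visibility of lattice points, arXiv:2608.24278.
\bibitem{GKPW} J.~Gao, P.~Kuang, O.~Pikhurko and Y.~Wang, An improved bound on the minimum size of Tur\'an $(r+1,r)$-systems, arXiv:2608.23967.
\bibitem{KP} G.~A.~Kabatyanskii and V.~I.~Panchenko, Unit sphere packings and coverings of the Hamming space, \emph{Probl. Inform. Transm.} 24 (1988), 261--272.
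\bibitem{KSV} M.~Krivelevich, B.~Sudakov and V.~H.~Vu, Covering codes with improved density, \emph{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.
\bibitem{LS} H.~W.~Lenstra and G.~Seroussi, On hats and other covers, arXiv:cs/0509045.
\bibitem{MSY} T.~Ma, X.~Sun and H.~Yu, A new variation of hat guessing games, in \emph{Computing and Combinatorics (COCOON 2011)}, Springer, 2011.
\bibitem{Phelps} K.~T.~Phelps, A general product construction for error correcting codes, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 224--228.
\bibitem{P} O.~Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, arXiv:2406.07443.
\bibitem{Rodemich} E.~R.~Rodemich, Coverings by rook domains, \emph{J. Combin. Theory} 9 (1970), 117--128.
\bibitem{Rodl} V.~R\"odl, On a packing and covering problem, \emph{European J. Combin.} 6 (1985), 69--78.
\bibitem{SS} M.~Sawhney and D.~Stoner, Hypercube packings and coverings with higher dimensional rooks, arXiv:1801.10607.
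\bibitem{T} U.~Tantipongpipat, A combinatorial approach to Ebert's hat game with many colors, \emph{Electron. J. Combin.} 21 (2014), no.~4.
\end{thebibliography}

\end{document}
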